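\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm2e,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{Five Musketeers and One Shortcut:\\
A Simpler Proof of Universal Reconfiguration by Pivots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akitaya et al.\ proved that, with five extra modules (``musketeers''), any facet-connected configuration of $n$ pivoting squares can be turned into any other in $O(n^2)$ monkey moves. We give a shorter, self-contained proof with the same bounds. The original argument works through two catalogs of local configurations, one to build a bridge with the musketeers and one to profit from it. We replace the first by one basic construction. We replace the second by a structural fact: when no module can be taken away, the boundary contains a path that makes a detour. Straightening this path releases a module.
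\end{abstract}

\section{Introduction}

In \textit{Big Hero 6}, a swarm of identical microbots takes whatever form its inventor imagines. \emph{Modular robots} are the engineering counterpart: collections of identical units that change shape by climbing over one another. Can every shape be reached from every other, and in how many moves? The answer depends on the model.

\paragraph{Lattice and connectivity requirement.}
Our modules occupy cells of the square lattice and move one at a time. While one of them moves, the others must stay connected through shared sides.

\paragraph{Allowed moves.}
If modules can \emph{slide}, then $O(n^2)$ moves always suffice~\cite{DP}. A module that \emph{pivots} about a corner needs more room, and some configurations admit no pivot at all. Sung et al.~\cite{Sung} reconfigure the shapes that avoid three local patterns. For arbitrary shapes, deciding reconfigurability is PSPACE-complete~\cite{Hex}.

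\paragraph{Extra modules.}
A few helpers can remove such obstructions, as shown for a related rotation model in~\cite{MSS,CMS}. For pivoting squares, Akitaya et al.~\cite{Musk} proved that five helpers and $O(n^2)$ monkey moves suffice. They take an extreme cut vertex and join its two sides by a bridge of helpers. To build the bridge they distinguish ten relative positions of its ends. To exploit it they distinguish five neighborhoods of the cut vertex. Both lists have subcases, and progress is measured by the size of the configuration together with a lexicographic potential. We know of no other proof. The sweep algorithm of~\cite{NASA}, designed for a related model, uses a linear number of helpers.

\paragraph{Our results.}
We give a simpler proof of the theorem of~\cite{Musk} (Theorem~\ref{thm:main}). The main difference is the choice of where to work. We fill in everything that a $3\times3$ square cannot reach from outside, and pass to an end piece of the resulting polygon. Counting turns along its boundary yields a removable module or a \emph{detour}, a path of modules that can be replaced by a shorter one. The polygon also leaves only three ways for the two sides of the detour to meet, and one basic bridge serves all three. Every round lengthens the strip under construction, so no further potential is needed.

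Several ideas come from~\cite{Musk}: the intermediate strip, travel by the right-hand rule, coloring the two sides of a cut, and locating a bridge with a $3\times3$ square. So does the one-module repair of a blocked leaf, and the individual bridges we obtain resemble theirs. Working in an end piece follows the use of leaf cycles and leaf blocks in~\cite{DP,Hex}. Adding and removing modules through accessible $2\times2$ squares is the viewpoint of~\cite{NASA}. We do not rely on any result of these papers.

Section~\ref{sec:model} fixes the model, Section~\ref{sec:alg} contains the proof, and Section~\ref{sec:end} lists open problems.

\section{Models and definitions}\label{sec:model}

We name each cell by the integer coordinates of its center, and write $[a,b]\times[c,d]$ for a rectangle of cells. Cells are \emph{adjacent} if they share a side, and \emph{connected} always means facet-connected. A \emph{block} is a $2\times2$ square of cells. The \emph{NE block} of a cell $p$ is $p+[0,1]^2$, and similarly for the other diagonal directions.

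\subsection{Pivot moves}

A \emph{quarter turn} rotates a module by $90^\circ$ into an adjacent cell, about a corner that it shares with a static module. It sweeps the block that contains both cells and is not centered at the pivot. That block must contain no other module.

We use the full \emph{monkey} set of moves of~\cite{Musk}. A move consists of one or two quarter turns of a module that is adjacent to a static module at the start and at the end. The static modules must be connected. Moves are reversible.

\subsection{Reconfiguration problem}

A \emph{configuration} is a finite connected set of occupied cells. Given one with $n$ modules, we may attach five musketeers to its outside, and we must turn it into a horizontal strip. By reversibility, this lets us pass between any two configurations of the same size.

\section{Universal reconfiguration with five musketeers}\label{sec:alg}

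\subsection{Preliminaries: exposed cells and the coast}

For a configuration $X$, let $H(X)$ be the plane graph on the corners of its modules in which any two corners at distance $1$ are joined. A cell is \emph{exposed} if it lies in the unbounded face of $H(X)$. Exposed cells are empty, and they stay exposed when modules are deleted. The midpoint of an empty block is not a vertex of $H(X)$, so
\begin{equation}\label{eq:block}
\text{if one cell of an empty block is exposed, then all four are.}
\end{equation}

\begin{lemma}\label{lem:roll}
An extra module can travel between any two exposed cells adjacent to a static configuration $X$ in $O(|X|)$ moves.
\end{lemma}

\begin{proof}
Walk around the unbounded face of $H(X)$, keeping the face on the left. The walk has $O(|X|)$ edges, including the sides that the two cells share with $X$. It never reverses, since all degrees are at least $2$. We keep the module in the cell to the left of the current edge.

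If the walk turns left at a vertex $v$, the module stays where it is. Otherwise the lattice point to the left of $v$ is not in $H(X)$. The block around that point is empty, and the module makes a quarter turn about $v$. If the walk turns right, the same holds for the lattice point ahead of $v$, and the module makes a second quarter turn.

A static module with corner $v$ is adjacent to the start or the end of any quarter turn about $v$. Hence the quarter turns group into moves.
\end{proof}

Now fix a configuration $C$. A \emph{probe} is an empty $3\times3$ square that can be moved arbitrarily far from $C$ by horizontal and vertical unit steps while staying empty. Its middle cell is a \emph{center}. The cells covered by probes form the \emph{sea}, and all other cells form the \emph{land}. The land contains $C$ and may contain empty cells. These terms keep referring to $C$ while we add and remove modules. Note that in every row and column, sea cells come in runs of at least three.

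Call a cell \emph{sheltered} if it, its West neighbor or its South neighbor is land.

\begin{observation}\label{obs:shelter}
As long as only sheltered cells are occupied, every center is exposed, and so is every empty block inside a probe.
\end{observation}

\begin{proof}
The NE block of a center contains no sheltered cell, and the NE blocks of adjacent centers overlap. Apply~\eqref{eq:block} along the route of a probe. Every block inside a probe contains its center.
\end{proof}

In particular, all sea cells are exposed in $C$. The next lemma says that convex corners of the land are modules with room around them.

\begin{lemma}\label{lem:corner}
If $p=(0,0)$ is land and $(0,1)$ and $(1,0)$ are sea, then $p$ is a module, and $(1,2)$, $(2,2)$ and $(2,1)$ are centers.
\end{lemma}

\begin{proof}
Take probes $Q\ni(0,1)$ and $Q'\ni(1,0)$, with centers $o$ and $o'$. Both miss $p$, so $Q$ lies in rows $1$--$3$ and $Q'$ lies in columns $1$--$3$. As $Q$ cannot step South and $Q'$ covers $(1,0)$ and $(2,0)$, there is a module $g=(x,0)$ under $Q$ with $-2\le x\le0$.

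Suppose that $[1,3]^2$ contains a module $h$. Form a closed curve from the polygonal path $o,(0,1),(1,0),o'$ and a route of centers from $o'$ back to $o$. This curve avoids the segments between adjacent modules, so it has the same winding number about $g$ and about $h$. But the polygonal path $g,p,h$ crosses it exactly once. Indeed, this path meets the first part only between $(0,1)$ and $(1,0)$. It misses the second part, because it stays within $L_\infty$ distance $3/2$ of $\{g,p,h\}$, whereas a route of centers keeps distance at least $2$. This is a contradiction.

So $[1,3]^2$ is empty, and $Q$ and $Q'$ can slide onto it, which gives the three centers. Choosing $Q$ with center $(1,2)$ now forces $g=p$.
\end{proof}

Each component of the land has a convex corner and therefore contains a module. So the land is connected. The sea is connected too, and hence the land is a simple polygon. Its boundary, traversed clockwise, is the \emph{coast}.

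Each unit \emph{edge} of the coast is the North, East, South or West side of a land cell. The edge is \emph{solid} if that cell is a module, and \emph{hollow} otherwise. An edge \emph{faces} the sea cell on its other side. A convex corner \emph{faces} the sea cell diagonally opposite it, which is $(1,1)$ in Lemma~\ref{lem:corner}.

\subsection{Algorithm overview}

Let $t$ be the largest number such that each of the $t$ leftmost columns of $C$ contains exactly one module. These modules form a horizontal strip, the \emph{tail}. All other cells in their columns are sea.

While $t<n$, we release modules elsewhere and append them to the tail. If no module is ready to leave, we find a detour and bridge its two sides. A short detour is then straightened and the bridge is taken down. A long detour releases so many modules that the bridge can stay.

\subsection{Algorithm details}

\subsubsection{Musketeer modules}

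Modules that are not in use are \emph{spares}. They do not count as part of the configuration. We \emph{park} them in a horizontal strip that runs West from a leftmost module or East from a rightmost one. Initially the spares are the five musketeers.

An \emph{addition} puts a spare in an exposed cell adjacent to the configuration. A \emph{removal} is the reverse operation. By~\eqref{eq:block}, a module that is not a cut vertex can be removed \emph{through} any otherwise empty block that contains it and an exposed cell.

\begin{lemma}\label{lem:park}
With $O(1)$ parked spares and $O(n)$ modules in total, an addition or a removal takes $O(n)$ moves.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:roll}, the spares can change sides one at a time, from the tip of one strip to the tip of the other. So we may choose where they are parked.

To add a cell $p$ to $X$, follow a path of cells from $p$, inside the unbounded face of $H(X)$, up to the first cell outside the bounding box of $X$. By symmetry, that cell is not West of the box. Park on the West side. All edges that the spares add to $H(X)$ lie West of the box, so $p$ stays exposed. By Lemma~\ref{lem:roll}, the spare at the tip can travel to $p$. The other spares remain parked.
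\end{proof}

From now on we use only additions and removals, and keep the size of the configuration at most $n+5$.

\subsubsection{Finding a detour}

Assume $t<n$. Let $L$ be the land without the tail, and let its \emph{gate} be the side it shares with the tail, or any coast edge if $t=0$. A \emph{chord} of $L$ is a side shared by two cells of $L$ that has both endpoints on the boundary of $L$. As long as there is a chord, cut along it, keep the part without the gate, and make the chord the new gate. We end with a simple polygon $L$ that has no chords and whose boundary, apart from the gate, is an arc of the coast.

A module of $L$ is \emph{free} if it is not a cut vertex of $C$ and lies in an otherwise empty block that meets the sea. A free module can be removed at once. Until Section~\ref{sec:step} we assume that there is none. Then the following holds, together with its rotations.
\begin{itemize}
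\item[$(*)$] If the NE block of a module of $L$ is otherwise empty and meets the sea, then the module is a cut vertex. Hence its West and South neighbors are modules, and its South-West neighbor is empty.
\end{itemize}

\begin{lemma}\label{lem:stair}
Up to rotation, the coast contains an arc $\Sigma$ of solid North and East edges of cells of $L$ with the following properties.
\begin{enumerate}
\item[(i)] The first edge is a North edge whose module has an empty West neighbor. The last edge is an East edge whose module has an empty South neighbor.
\item[(ii)] No endpoint of these two edges is a concave corner.
\end{enumerate}
\end{lemma}

\begin{proof}
Count $+1$ for each convex corner of $L$ and $-1$ for each concave one. The total is $4$. If both ends of the gate were convex, then $L$, having no chord, would be a single cell, and by Lemma~\ref{lem:corner} a free module. So the other corners contribute at least $3$.

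Take a shortest arc of the boundary that avoids the gate and whose interior corners sum to $3$. Up to rotation, it consists of a West edge, then North and East edges only, and then a South edge. Call the West edge and the hollow North edges \emph{opening}. Call the hollow East edges and the South edge \emph{closing}. Let $\Sigma$ be the arc strictly between the first closing edge and the last opening edge before it.

By Lemma~\ref{lem:corner}, no hollow edge has a convex endpoint. So every opening edge is followed by a North edge, and every closing edge is preceded by an East edge. Thus $\Sigma$ is nonempty and satisfies (i) and (ii).
\end{proof}

\begin{lemma}\label{lem:detour}
After a translation, there are integers $2\le k\le\ell$ such that $(0,0)$, $(0,1)$ and all cells of the path
\[
P:\quad (1,1),\dots,(k,1),\ (k,0),\dots,(\ell,0)
\]
are modules, and the following hold (see Figure~\ref{fig:detour}).
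\begin{enumerate}
\item[(a)] The North and East sides of $P$ form an arc $\Pi$ of $\Sigma$.
\item[(b)] Below each cell of $P$ other than $(k,1)$ and $(\ell,0)$ lies an empty land cell.
\item[(c)] If $\ell>k$, then $(\ell,-1)$ is a module.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a cell \emph{anchored} if its North edge is on $\Sigma$ and its West and South-West neighbors are modules. Applying $(*)$ to the NW block of the first module of $\Sigma$ shows that its East neighbor is anchored. Put the last anchored cell at $(1,1)$.

From there $\Sigma$ runs East to a convex corner, at a module $(k,1)$. By $(*)$, the cell $(k,0)$ is a module and $(k-1,0)$ is empty, so $k\ge2$. By (i), $\Sigma$ does not end at $(k,1)$. It continues along the North edges of $(k+1,0),\dots,(\ell,0)$, possibly none, and then along the East edge of $(\ell,0)$. This gives (a), and $(*)$ gives (c). All of $P$ lies in $L$, since $L$ shares at most one side with the remaining land.

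Let $p$ be a cell as in (b). If the cell below $p$ were a module, the East neighbor of $p$ would be a later anchored cell. If it were sea, the East side of $p$ would be a chord.
\end{proof}

We call $P$ the \emph{detour} and $P'=[1,\ell]\times\{0\}$ its \emph{shortcut}. The configuration $C'=(C\setminus P)\cup P'$ lies in the land and has $n-1$ modules.

\begin{figure}[ht]
\centering
$\begin{array}{*{7}{c}}
 &\sim&\sim&\sim&\sim&\sim&\sim\\
b&\blacksquare&\blacksquare&\blacksquare&\sim&\sim&\sim\\
b&\cdot&\cdot&\blacksquare&\blacksquare&\blacksquare&\sim\\
 & & &\cdot&\cdot&g&
\end{array}
\qquad\longrightarrow\qquad
\begin{array}{*{7}{c}}
 &\sim&\sim&\sim&\sim&\sim&\sim\\
b&\cdot&\cdot&\cdot&\sim&\sim&\sim\\
b&\blacksquare&\blacksquare&\blacksquare&\blacksquare&\blacksquare&\sim\\
 & & &\cdot&\cdot&g&
\end{array}$
\caption{A detour with $k=3$ and $\ell=5$, and its shortcut. Waves are sea, dots are empty land, and $b$ and $g$ are blue and green modules. Blank cells are unspecified.}
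\label{fig:detour}
\end{figure}

\subsubsection{Bridging procedure}

Here we assume that $(\ell,-1)$ is a module. By Lemma~\ref{lem:detour}, the only modules outside $P$ that are adjacent to it are $(0,1)$ and $(\ell,-1)$, and $P$ has no coast edges outside $\Pi$. Since $(k,1)$ is a cut vertex, $C\setminus P$ has two components. Color the one containing $(0,1)$ blue and the other one green. A solid edge takes the color of its module.

By Lemma~\ref{lem:stair}(i), $\Pi$ contains neither end edge of $\Sigma$, so the two edges next to $\Pi$ are solid. The one after it belongs to $(\ell,-1)$ or $(\ell+1,-1)$, and is green. The one before it belongs to $(0,1)$ or $(0,2)$, and is blue.

Walking on from $\Pi$, let $f$ be the first blue edge and $e$ the last green edge before it. The edges between them are hollow, so there is no convex corner between $e$ and $f$. Let $J$ be the arc from the last edge of $\Sigma$ around to the first edge of $\Sigma$, both included. Unless $e$ and $f$ are consecutive, the arc from $e$ to $f$ lies in $J$.

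We now add a set $B$ of cells that joins the two colors; see Figure~\ref{fig:bridge}. Until Lemma~\ref{lem:bridge}, coordinates and directions refer to a local frame, which may be rotated or reflected.

\paragraph{The basic bridge.}
Suppose that $Q=[1,3]^2$ is a probe and that $(i,0)$ and $(0,j)$ are modules of different colors, where $1\le i\le3$ and $0\le j\le3$. Suppose also that the cells $(x,0)$ with $1\le x<i$ and $(0,y)$ with $1\le y<j$ are empty land. If $j=0$, suppose that $(0,1)$ and $(0,2)$ are empty.
\begin{enumerate}
\item If $i=3$, add $(2,0)$ through the block $[1,2]\times[0,1]$. If $j=0$ or $j=3$, add $(0,1)$ or $(0,2)$, respectively, through the block $[0,1]\times[1,2]$. Counting the new modules, we may now take $i,j\in\{1,2\}$.
\item Add the cells of the set $\{(1,j),(i,1),(i,j)\}$ in order of increasing $x+y$. Use their NE blocks, which lie in $Q$ and are empty when needed.
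\end{enumerate}
This joins the colors with at most five cells. All of them are sheltered, except for a final $(2,2)$ when $i=j=2$. So the additions are valid by Observation~\ref{obs:shelter} and~\eqref{eq:block}.

Every empty center is still exposed afterwards. This needs an argument only if $(2,2)$ was added. That cell is in the NE block of no other center, because $(1,1)$, $(1,2)$ and $(2,1)$ are adjacent to land. Moreover $Q$ can step only North or East, and the NE blocks of $(2,3)$ and $(3,2)$ overlap. So the chain of blocks in Observation~\ref{obs:shelter} can skip $Q$.

\begin{figure}[ht]
\centering
$\begin{array}{cccc}
g&\sim&\sim&\sim\\
2&3&5&\sim\\
\cdot&\sim&4&\sim\\
 &\cdot&1&b
\end{array}
\hspace{4em}
\begin{array}{cccc}
\sim&\sim&\sim&\sim\\
\sim&\sim&\sim&\sim\\
2&3&4&\sim\\
g&\cdot&1&b
\end{array}
\hspace{4em}
\begin{array}{ccccc}
 &\sim&\sim&\sim& \\
g&3&5&\sim& \\
\cdot&\sim&4&\sim& \\
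\#&\sim&2&1&\#\\
 &g&\cdot&b&
\end{array}$
\caption{Bridges at a concave corner, on a straight coast, and in a dead end. Numbers give the order of the additions, and $\#$ is land that may or may not be occupied.}
\label{fig:bridge}
\end{figure}

\paragraph{Case 1: a concave corner.}
Suppose there is a corner between $e$ and $f$. Choose the frame so that its sea cell is $(1,1)$, with land at $(0,1)$ and $(1,0)$. The probe covering $(1,1)$ is $[1,3]^2$, and it cannot step West or South. So there are a lowest module $(0,j)$ and a leftmost module $(i,0)$ with $1\le i,j\le3$. The cells between them and the corner are land, since runs of sea have length at least three. Thus these modules carry $e$ and $f$, and the basic bridge applies.

\paragraph{Case 2: a straight coast.}
Otherwise, let $e$ and $f$ be the North edges of $(0,0)$ and $(i,0)$. The colors differ, so $i\ge2$. The probes covering $(0,1),\dots,(i,1)$ lie in rows $1$--$3$, so a probe can slide through $[0,i]\times[1,3]$. It can never step South, so $i\le3$.

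If $(3,1)$ is sea, then so are $(3,2)$ and $(3,3)$. This follows from the length of runs if $(3,0)$ is land, and from Lemma~\ref{lem:corner} if it is not. Then $[1,3]^2$ is a probe, and the basic bridge applies with $j=0$. Its mirror image applies if $i=2$ and $(-1,1)$ is sea.

\paragraph{Case 3: a dead end.}
What remains is $i=2$ with land on both sides. Shift the frame so that $e$ and $f$ belong to $(1,-1)$ and $(3,-1)$, with land at $(0,0)$ and $(4,0)$. The probe $Q_0=[1,3]\times[0,2]$ can step only North, so $[1,3]^2$ is a probe. No other probe needs $Q_0$ for its route or covers a cell of its bottom row. For Observation~\ref{obs:shelter} and the basic bridge, we may therefore discard $Q_0$ and treat that row as land.

Add $(3,0)$ and then $(2,0)$ through their NW blocks, and color them blue. Let $j=1$ if $(0,1)$ is a module, and otherwise let $j=2$ if $(0,2)$ is one. Failing both, let $j=0$; then $(0,0)$ is a module, because $Q_0$ cannot step West. The basic bridge with $i=2$ finishes with at most three more cells. One of them is $(2,1)$, the center of $Q_0$.

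We must check that $(0,j)$ is green. The edge $e$ starts at a concave corner, so by Lemma~\ref{lem:stair}(ii) it is neither the first nor the second edge of $J$. Hence the two edges before $e$ lie on $J$, and if $j\le1$, one of them belongs to $(0,j)$. If $j=2$, the earlier of them is the hollow East edge of $(0,1)$. As $J$ starts with a solid edge, it then contains the East edge of $(0,2)$ as well. In each case $(0,j)$ has an edge on $J$ before $e$, so it is green.

\paragraph{Bridging result.}
We return to the coordinates of Lemma~\ref{lem:detour}.

\begin{lemma}\label{lem:bridge}
The set $B$ is connected, has at most five cells, and is adjacent to both colors. Moreover:
\begin{enumerate}
\item[(a)] Additions lead from $C$ to $C\cup B$ and from $C'$ to $C'\cup B$, and $(k-1,0)\notin B$.
\item[(b)] No cell of $B$ is faced by an edge or an interior convex corner of $\Pi$.
\item[(c)] The cells faced by these corners are exposed in $C\cup B$ and in $C'\cup B$.
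\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence and the additions to $C$ were established above.

(a) The blocks we used contain land only in step~1, where a pair of empty cells lies along $Q$, in line with a colored module. The cells $(1,0),\dots,(k-1,0)$ of $C'\setminus C$ can have sea only to the South. If such a pair meets them, it therefore lies in row $0$. The colored module is then $(0,0)$, the pair is $(1,0),(2,0)$, and the added cell is $(1,0)$. In that event $k\ge3$, and we skip this addition when starting from $C'$. Nothing else changes, since $C'$ lies in the land.

(b) Two edges face the same cell only if they meet at a concave corner. A cell faced by a convex corner touches no other land, and a center touches no land at all. If $e$ and $f$ are consecutive, then $B$ is the single cell they both face, and we are done. Otherwise, by construction, each sea cell of $B$ is a center or is faced by an edge or an interior convex corner of $J$. By Lemma~\ref{lem:stair}(ii), $J$ and $\Pi$ do not meet at a concave corner, so the claim follows.

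(c) The set $B$ contains at most two centers, those of $Q$ and $Q_0$, and all other centers are exposed. Translate the module at the corner to $(0,0)$, so that $B$ misses $[0,1]^2$ by (b). By Lemma~\ref{lem:corner}, the blocks $[0,1]\times[1,2]$ and $[1,2]\times[0,1]$ lie in the sea, and each contains $(1,1)$ and a center. If $B$ met both, then, being connected and of size at most five, it would contain the three centers $(1,2)$, $(2,2)$ and $(2,1)$. So one of the blocks is empty, and $(1,1)$ is exposed by~\eqref{eq:block}.
\end{proof}

\subsubsection{Reconfiguration step}\label{sec:step}

\begin{lemma}\label{lem:step}
If $t<n$, then $O(1)$ additions and removals turn $C$ into a configuration of $n$ modules with a longer tail. The size never exceeds $n+5$.
\end{lemma}

\begin{proof}
Adding a module West of a leftmost module lengthens the tail by one. So it suffices to lower the size by some $s\ge1$ while shortening the tail by less than $s$. If $L$ has a free module, we remove it. Otherwise we take the detour $P$.

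Suppose first that $(\ell,-1)$ is empty. Then $\ell=k$, and $P$ is a pendant path that ends in the leaf $(k,0)$. By $(*)$, this leaf is not the last module of $\Sigma$. The next edge is solid, so it belongs to a module $(k+1,-1)$ of $L$. Add the sheltered cell $(k+1,0)$, which closes a cycle through $P$. Then remove $(k,1)$ and $(k-1,1)$ through their NE blocks, using Lemma~\ref{lem:corner} and Observation~\ref{obs:shelter}. The new cell shares its row and its column with modules of $L$, so the tail is intact.

Now suppose that $(\ell,-1)$ is a module, and let $D=(C\setminus P)\cup B$, which is connected. We can reach $D$ from both $C$ and $C'$.
\begin{itemize}
\item From $C$, build $B$. Remove $(k,1),\dots,(1,1)$ through their NE blocks. Then remove $(k,0),\dots,(\ell,0)$ through their NW blocks.
\item From $C'$, build $B$. Remove $(\ell,0),\dots,(1,0)$ through their NE blocks, leaving $(1,0)$ if it belongs to $B$.
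\end{itemize}
By Lemma~\ref{lem:bridge}, each of these blocks is otherwise empty when it is used. It contains a cell vacated earlier or a cell exposed by part~(c). The one exception is the first block of the second sequence when $\ell=k$, and that block overlaps the empty, exposed NE block of $(k,1)$. What remains of either path always hangs from $(0,1)$, $(\ell,-1)$ or $(0,0)$, so connectivity is preserved.

If $|P|\le10$, go from $C$ to $D$ and then backwards to $C'$. The size drops by one, and the tail is intact.

If $|P|\ge11$, stop the first sequence after eleven removals. The size drops by at least six. The tail has only one color, so $B$ is adjacent to a module outside the tail. Hence $B$ shortens the tail by at most five.
\end{proof}

\subsection{Algorithm pseudocode}

Algorithm~\ref{alg} collects the steps.

\begin{algorithm}[ht]
\KwData{A configuration $C$ of $n$ modules, with five parked musketeers}
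\KwResult{A horizontal strip}
\While{the tail has fewer than $n$ modules}{
  cut the land along chords to obtain $L$\;
  \eIf{$L$ has a free module}{
    remove it\;
  }{
    find the detour $P$\;
    \uIf{$P$ ends in a leaf}{add one module and remove two\;}
    \uElseIf{$|P|\le10$}{build $B$, replace $P$ by $P'$, and take $B$ down\;}
    \Else{build $B$ and remove eleven modules of $P$\;}
  }
  extend the tail until the configuration has $n$ modules again\;
}
\caption{Straightening a configuration.}
\label{alg}
\end{algorithm}

\begin{theorem}\label{thm:main}
With five extra modules, every facet-connected configuration of $n$ pivoting squares can be transformed into a horizontal strip in $O(n^2)$ monkey moves. Hence it can be transformed into any other facet-connected shape of $n$ modules within the same bound. This bound is optimal in the worst case.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:step}, Algorithm~\ref{alg} runs for at most $n$ rounds and never lacks a spare. Each round makes $O(1)$ additions and removals, so it has $O(1)$ spares throughout. By Lemma~\ref{lem:park}, it takes $O(n)$ moves.

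The final strip lies within distance $O(n)$ of the input. Passing modules from one end to the other shifts a strip along its axis or turns it around a corner. So $O(n^2)$ further moves bring it to any prescribed position within that distance. To reach the target shape, reverse the sequence that straightens it.

For the lower bound, turn a vertical strip into a horizontal one. All but at most five of the original modules end in a common row, so their total displacement is $\Omega(n^2)$. A move displaces one module by $O(1)$.
\end{proof}

\section{Conclusion and open problems}\label{sec:end}

Universal reconfiguration with five musketeers rests on two facts about the coast. An end piece without a free module contains a detour, and the two sides of a detour can be joined with five modules.

We have not lowered the number of musketeers. Our construction uses the fifth one only at a concave corner with $i=j=3$ and in a dead end. Can these two situations be avoided, so that four suffice? Our proof also does not address two questions raised in~\cite{Musk}: whether a constant number of helpers suffices without monkey jumps, and whether it suffices for cubes. Lemma~\ref{lem:roll} needs the jumps, and Lemmas~\ref{lem:corner} and~\ref{lem:stair} need the plane.

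\end{document}
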